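\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LRT}{\mathrm{LRT}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cob}{\overline{\mathrm{co}}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\hgt}{\mathrm{height}}

\begin{document}

\title{Paths of rectangular tableaux, orbit means\\
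and a short proof of the weight--cocharge relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Schilling and Warnaar identifies the weight of a path of
rectangular Young tableaux with the cocharge of a Littlewood--Richardson
tableau. A short proof is given from textbook properties of tableaux. It
rests on one identity for two adjacent steps, which telescopes when
averaged over an orbit, and it does not use the Yang--Baxter equation. An
example shows that the original definition of the cocharge needs a small
correction. The corrected relation is proved for all paths, and the relation
as printed is proved for steps ordered by height.
\end{abstract}

\section{Introduction}

Kostka polynomials can be computed from tableaux or from lattice paths.
Lascoux and Sch\"utzenberger~\cite{LS78,LS81} expressed them through the
charge, whose complement, the cocharge, counts the cyclages needed to turn a
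tableau into a single row. Nakayashiki and Yamada~\cite{NY} identified the
charge with the energy of a path, and Lascoux, Leclerc and
Thibon~\cite{LLT95} wrote it as a mean over an orbit of the symmetric group.

Schilling and Warnaar~\cite{SW} extended both descriptions to paths whose
steps are arbitrary rectangular tableaux. Their main theorem
\cite[theorem 5.1]{SW} is the relation
\begin{equation}\label{main}
H(P)=\co(\Omega\circ\omega(P))
\end{equation}
between the mean energy $H(P)$ over the orbit of a path and the cocharge of
the associated Littlewood--Richardson (LR) tableau. Their proof cuts orbits
into chains as in~\cite{LLT95}, follows a sliding route through a sequence
of Schensted insertions, and evaluates a hypergeometric sum. The closest
other work is that of Shimozono~\cite{Sh1,Sh3}, who independently obtained a
transposed form of~\eqref{main} \cite[theorems 21 and 22]{Sh1}. He averages
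over the symmetric group, so that his statistic depends on the Yang--Baxter
equation for the exchange of rectangles \cite[theorem 9]{Sh1}, and he works
with an explicit description of the two-rectangle LR tableaux and their
cyclages \cite[propositions 33 and 38]{Sh1}.

The aim here is a shorter proof. The plan is that of~\cite{SW,Sh1}: a cyclage
lowers $H$ by one, and dropping a rectangle of full height leaves $H$
unchanged. The simplification comes from three observations.
\begin{enumerate}
\item The change of a local energy under cyclage can be written as the single
identity~\eqref{local}. Its mean over an orbit telescopes merely because each
exchange of two steps permutes the orbit. Neither chains nor the Yang--Baxter
equation are needed.
\item This identity, and the commutation of cyclage with exchanges, both
follow from the shapes of a product of two rectangles and the direction in
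which bumped letters move. No sliding route has to be followed.
\item A step of full height commutes with all other steps. Dropping it
therefore comes down to the equation $km+m(m+1)=m(k+m+1)$.
\end{enumerate}
No result of~\cite{SW,Sh1,Sh3} is used in the proof.

One point about the statement must be made at the outset. In~\cite{SW} the
dropped letters are reinserted after each cyclage, and remark 4.2 of that
paper asserts that they are then dropped again at the next step. The proof
of~\eqref{main} given there relies on this. The assertion can fail, and with
the definition taken literally so can~\eqref{main}
(example~\ref{ex_counter}). We therefore let dropped letters stay dropped,
which is what the definition amounts to when that remark holds, and
prove~\eqref{main} for all paths. We also prove it with the literal
definition whenever the heights of the steps weakly decrease from left to
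right.

Section~\ref{sec_tab} lists the standard facts we use and derives two lemmas
on products of tableaux. Sections~\ref{sec_paths} and~\ref{sec_cyc} define the
weight and the cocharge. The relation between them (theorem~\ref{thm_main})
is proved in section~\ref{sec_main}. Section~\ref{sec_U} deals with
reinsertion, and section~\ref{sec_dis} applies the same averaging to the
duality of the generalized Kostka polynomials.

\section{Young tableaux and words}\label{sec_tab}

\subsection{Standard facts}

Tableaux are semistandard and drawn in the French way, with row $1$ at the
bottom. The row word $w_T$ lists the rows of $T$ from the top down. We write
$[w]$ for the Schensted tableau of a word, $\shape(w)$ for its shape,
$\equiv$ for Knuth equivalence, and $S\cdot T=[w_Sw_T]$. The word $w$ with the
letter $m$ deleted is $w\setminus m$. A word is Yamanouchi if each of its
final segments has at least as many letters $r$ as $r+1$, for all $r$.
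Equivalently $[w]=Y_\la$ for some $\la$, where $Y_\la$ is the tableau of shape
and content $\la$. The following facts can be found in~\cite{F}
and~\cite{LLT02}.

\begin{description}
\item[(K)] Knuth equivalence is preserved by concatenation, by restriction to
an interval of the alphabet, and by the map $w\mapsto w^*$ that reverses both
the word and the order of the alphabet. Moreover $\shape(w^*)=\shape(w)$.

\item[(B)] The product $S\cdot T$ is obtained by row-inserting $w_T$ into
$S$, where bumped letters move weakly left. It is also obtained by
column-inserting $w_S$, from right to left, into $T$, where bumped letters
move weakly down. In particular its shape contains those of $S$ and $T$.

\item[(LR)] A tableau of shape $\la$ has
$c^\la_{\alpha\beta}=c^\la_{\beta\alpha}$ factorizations into tableaux of
shapes $\alpha$ and $\beta$. This number is the coefficient of $s_\beta$ in
$s_{\la/\alpha}$, and it counts the skew tableaux of shape $\la/\alpha$ and
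content $\beta$ with Yamanouchi row word. A half-turn of a skew shape does not
change its Schur function.

\item[(RSK)] An \emph{array} is a finite multiset of pairs (label, entry).
Sorting by label and then by entry, and reading the entries, gives a word $v$.
Sorting by entry and then by label, and reading the labels, gives a word $w$.
The map to $([v],[w])$ is a bijection from arrays to pairs of tableaux of
equal shape, and each tableau of the pair is the recording tableau for the
insertion of the other word.

\item[(C)] In a word, pair letters $r+1$ with later letters $r$ like opening
and closing brackets. The unpaired letters form a subword $r^k(r+1)^l$, where
$k$ and $l$ depend only on the Knuth class. If $k>0$, the operator $f_r$
changes the last unpaired $r$ to $r+1$. Its inverse $e_r$ is defined when
$l>0$. These operators respect Knuth equivalence, preserve recording tableaux,
and send the row word of a tableau to that of a tableau of the same shape. A
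word is Yamanouchi if and only if no $e_r$ applies to it.
\end{description}

\subsection{Products of two tableaux}

\begin{lemma}\label{lem_bump}
Let $p,p'$ be tableaux such that $w=w_pw_{p'}$ has no repeated letter, and let
$m$ be its largest or its smallest letter. Then $\shape(w)$ is
$\shape(w\setminus m)$ with one box $b$ added.
\begin{enumerate}
\item[(i)] If $m$ is largest and in $p$, or smallest and in $p'$, the column
index of $b$ is at most the width of the tableau containing $m$.
\item[(ii)] If $m$ is largest and in $p'$, or smallest and in $p$, the row
index of $b$ is at most the height of the tableau containing $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ is largest, then $b$ is the box of $m$ in $p\cdot p'$ by (K), and both
bounds follow from (B). If $m$ is smallest, apply this to
$w^*=w_{p'}^*w_p^*$.
\end{proof}

Let $\alpha$ and $\beta$ be rectangles. Call a box \emph{high} if its row
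index exceeds both their heights, and \emph{far} if its column index exceeds
both their widths. We write $\alpha+\beta$ for the sum part by part and
$\alpha\cup\beta$ for the union of the diagrams. The expansion of
$s_\alpha s_\beta$ is well known (see for example~\cite{O}), and we include
its short derivation.

\begin{lemma}\label{lem_rect}
Suppose $c^\la_{\alpha\beta}\neq0$. Then $c^\la_{\alpha\beta}=1$, and
\begin{enumerate}
\item[(i)] each box of $\la$ outside $\alpha\cup\beta$ is high or far, and not
both;
\item[(ii)] the boxes of $\la$ outside $\alpha+\beta$ are its high boxes;
\item[(iii)] among the shapes occurring in $s_\alpha s_\beta$, the shape $\la$
is determined by its high boxes, and also by its other boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $a=\hgt(\alpha)\geq\hgt(\beta)$, and let $Y_\la=p'\cdot p$ with $p$ of
shape $\alpha$ and $p'$ of shape $\beta$. Since $w_{p'}w_p$ is Yamanouchi,
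$p=Y_\alpha$. For $r\neq a$ the letters $r$ and $r+1$ occur equally often in
$p$, so $w_{p'}$ itself satisfies the Yamanouchi inequalities for these $r$.
Hence the entries of $p'$ that are at most $a$ form $Y_\gamma$ for some
$\gamma\subseteq\beta$, and the others, lowered by $a$, form a Yamanouchi
filling of $\beta/\gamma$. A half-turn takes $\beta/\gamma$ to a partition
$\gamma^c$, so by (LR) this filling is unique and has content $\gamma^c$.
Thus the first $a$ rows of $\la$ form $\alpha+\gamma$ and the remaining rows
form $\gamma^c$. Either part determines $\gamma$, and $\gamma$ determines $p'$
and $\la$. Statements (i) and (ii) follow from
$\gamma,\gamma^c\subseteq\beta$.
\end{proof}

\section{Paths and generalized Kostka polynomials}\label{sec_paths}

\subsection{Paths and their weight}

Let $\mu=(\mu_1,\dots,\mu_L)$ be a sequence of rectangles, with heights
$a_1,\dots,a_L$ and with $N$ boxes in total. A \emph{path} of type $\mu$ is a
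sequence $P=p_1\otimes\cdots\otimes p_L$ of tableaux with positive integer
entries, the step $p_i$ having shape $\mu_i$. Its \emph{product} is
$p_1\cdots p_L$. It is \emph{standard} if its entries are $1,\dots,N$. We
number the steps from the left, whereas~\cite{SW} numbers them from the right.
The bound $n$ on the entries in~\cite{SW} plays no part in what follows.

Let $p,p'$ have rectangular shapes $\alpha,\beta$. By (LR) and
lemma~\ref{lem_rect} there are unique tableaux $\tilde p',\tilde p$ of shapes
$\beta,\alpha$ with $\tilde p'\cdot\tilde p=p\cdot p'$. Making this exchange
in steps $i$ and $i+1$ defines an involution $\sigma_i$ on paths. Let $\Orb_P$
be the finite orbit of $P$ under the group generated by the $\sigma_i$. Let
$h_i(P)$ be the number of boxes of $p_i\cdot p_{i+1}$ outside
$\mu_i+\mu_{i+1}$, that is, its number of high boxes.

\begin{definition}[Energy and weight]
The energy and the weight of a path are
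\[
h(P)=\sum_{i=1}^{L-1}(L-i)h_i(P),\qquad
H(P)=\frac{1}{|\Orb_P|}\sum_{Q\in\Orb_P}h(Q).
\]
\end{definition}

Thus $H\geq0$, and the empty path has weight $0$.

\begin{remark}\label{rem_mean}
Suppose that permutations $s_1,\dots,s_{L-1}$ generate a transitive group on a
finite set $A$, and that a map $\phi$ satisfies
$\phi\circ s_i=\sigma_i\circ\phi$. Then $\phi(A)$ is a single orbit. The
fibres of $\phi$ are permuted transitively, so they have equal size. A mean
over that orbit can therefore be computed as a mean over $A$.
\end{remark}

\subsection{Littlewood--Richardson tableaux}

Consider the alphabet
\[
x_1^{(1)}<\dots<x_1^{(a_1)}<x_2^{(1)}<\dots<x_L^{(a_L)}.
\]
The letters with subscript $i$ form \emph{block} $i$. Let $Y_i$ be the tableau
of shape $\mu_i$ whose $j$th row is filled with $x_i^{(j)}$. Let $\W_\mu$ be
the set of words whose restriction to block $i$ has tableau $Y_i$ for every
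$i$; in other words, that restriction is Yamanouchi of content $\mu_i$. By (K)
this set is a union of Knuth classes. The tableaux $[w]$ with $w\in\W_\mu$ are
the \emph{LR tableaux}, and those of shape $\la$ form the set $\LRT(\la,\mu)$.

Turn a path into an array by giving the label $x_i^{(j)}$ to the entries in
the $j$th row \emph{from the top} of $p_i$. One word of this array is
$v(P)=w_{p_1}\cdots w_{p_L}$. Call the other $w(P)$. This is the word
$\Omega\circ\omega(P)$ of~\cite{SW}: the map $\omega$ reads the entries in the
opposite order, counts steps from the right and counts rows from the bottom,
and $\Omega$ reverses all three conventions.

The columns of $p_i$ are strict exactly when, for all $j$ and $k$, the $k$th
last $x_i^{(j)}$ in $w(P)$ comes after the $k$th last $x_i^{(j+1)}$. This is
the Yamanouchi condition. So the arrays of paths of type $\mu$ are exactly
those whose word of labels lies in $\W_\mu$, and (RSK) gives a bijection
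\begin{equation}\label{rsk}
P\longmapsto\bigl(p_1\cdots p_L,\;[w(P)]\bigr)
\end{equation}
onto the pairs formed by a tableau and an LR tableau of the same shape.

\begin{definition}[Generalized Kostka polynomials]
With $\|\mu\|=\sum_{i<j}|\mu_i\cap\mu_j|$, set
\[
K_{\la\mu}(q)=\sum_P q^{\|\mu\|-H(P)},
\]
summed over the paths of type $\mu$ with product $Y_\la$.
\end{definition}

These are the classically restricted paths of~\cite{SW}. Since $\sigma_i$
preserves product and weight, $K_{\la\mu}(q)$ does not depend on the order of
the rectangles, so it is unaffected by our numbering of the steps.

\section{Cyclage and cocharge}\label{sec_cyc}

A non-empty word $w\in\W_\mu$ begins with the largest letter of some block,
say $w=x_i^{(a)}u$ with $a=a_i$. Abbreviate $x_i^{(j)}$ to $j$, and set
\[
u_a=u,\qquad u_j=f_j(u_{j+1})\quad(a>j\geq1),\qquad \Z(w)=u_1x_i^{(1)}.
\]
To see that this is well defined, let $k$ be the width of $\mu_i$, let
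$c=a\cdots21$ and let $c_j=c\setminus j$. The restriction of $u$ to block $i$
is Yamanouchi, hence equivalent to $c^{k-1}c_a$. The word $c^{k-1}c_{j+1}$ has
one unpaired $j$ and no unpaired $j+1$, and $f_j$ takes it to $c^{k-1}c_j$.
So the restriction of $u_j$ is equivalent to $c^{k-1}c_j$, that of $\Z(w)$ is
equivalent to $c^k$, and $\Z(w)\in\W_\mu$. This also shows that $u_jx_i^{(j)}$
arises from $u_{j+1}x_i^{(j+1)}$ by exchanging the two unpaired letters, which
is the rule used in \cite[section 4]{SW}.

\begin{definition}[Initial cyclage]
For a non-empty LR tableau $T$, set $\C(T)=[\Z(w_T)]$.
\end{definition}

Weakly increasing rows form a tableau if and only if, for every $j$ and every
letter $y$ that occurs, row $j+1$ has no more letters $\leq y$ than row $j$ has
letters $<y$. In particular, merging two tableaux $S$ and $S'$ row by row gives
a tableau $S+S'$. The LR tableau $Y_1+\dots+Y_L$ is called \emph{minimal}.

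Let $T$ be an LR tableau. The pairings in (C) split block $i$ of $w_T$ into
subwords $x_i^{(a_i)}\cdots x_i^{(1)}$, and the letters of such a subword lie
in different rows. Hence $\hgt(T)\geq a_i$. If equality holds, every
$x_i^{(j)}$ lies in row $j$. Deleting block $i$ then lowers both sides of each
remaining inequality above by the same amount, so $T=Y_i+T'$ with $T'$ an LR
tableau on the other blocks. We say that $T'$ is obtained by \emph{dropping}
block $i$.

Let $\D(T)$ be the result of dropping blocks for as long as possible. Higher
blocks go first, and blocks of equal height go together. The tableau $\D(T)$
is empty exactly when $T$ is minimal. Otherwise its height exceeds $a_i$ for
every remaining block $i$.

\begin{definition}[Cocharge and charge]\label{def_co}
The cocharge $\co(T)$ is the number of applications of $\C\circ\D$ that lead
from $T$ to a minimal tableau on the remaining blocks. Equivalently, it is the
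least $k\geq0$ for which $(\D\circ\C)^k\circ\D(T)$ is empty. The charge is
$c(T)=\|\mu\|-\co(T)$.
\end{definition}

Finiteness of the cocharge is part of the theorem below.
Section~\ref{sec_U} compares this definition with the one printed
in~\cite{SW}.

\section{The weight as a cocharge}\label{sec_main}

\subsection{The relation and the charge formula}

\begin{theorem}[Weight--cocharge relation]\label{thm_main}
For every sequence of rectangles $\mu$ and every path $P$ of type $\mu$, the
weight $H(P)$ is a non-negative integer and
\[
H(P)=\co([w(P)]).
\]
\end{theorem}

\begin{corollary}\label{cor_charge}
$K_{\la\mu}(q)=\sum_{T\in\LRT(\la,\mu)}q^{c(T)}$.
\end{corollary}

\begin{proof}
By~\eqref{rsk}, the map $P\mapsto[w(P)]$ is a bijection from the paths with
product $Y_\la$ to $\LRT(\la,\mu)$.
\end{proof}

\subsection{Proof of theorem~\ref{thm_main}}

We first show that the weight is a function of the LR tableau, and then
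compute how it changes under $\D$ and $\C$.

\begin{lemma}\label{lem_inv}
$H(P)$ depends only on $T=[w(P)]$.
\end{lemma}

\begin{proof}
If a word is cut into factors, $e_r$ acts on it by acting on one factor, and
the numbers of unpaired letters in the factors decide which one. Applied to
$v(P)$, it therefore gives a path of the same type, and by (C) and (RSK) this
path has the same $T$. Now cut $v(P)$ into $w_{p_i}w_{p_{i+1}}$ and the parts
before and after it. The operator chooses the same one of the three factors
for $P$ and for $\sigma_iP$, and it either fixes $p_i\cdot p_{i+1}$ or replaces
it by its image under $e_r$. So $e_r$ preserves $h_i$ and commutes with
$\sigma_i$. By remark~\ref{rem_mean} it preserves $H$. Applying such operators
for as long as possible leads to the path with image $(Y_{\shape(T)},T)$
under~\eqref{rsk}, which depends only on $T$.
\end{proof}

We may thus write $H(T)$, and compute it from any convenient path.

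\begin{lemma}\label{lem_drop}
$H(\D(T))=H(T)$.
\end{lemma}

\begin{proof}
It suffices to treat $T=Y_i+T'$ with $\hgt(T)=a_i=a$. Choose the path $P$
whose array pairs the entry $r$ with each letter in the $r$th row from the top
of $T$. Then $w(P)=w_T$, and deleting the step $d=p_i$ leaves a path $P'$ with
$w(P')=w_{T'}$.

All entries of $P$ are at most $a$, so every column of $d$ is $c=a\cdots21$.
For a letter $r\leq a$ we have $rc\equiv cr$, because there is only one tableau
of height $a$ with this content. Hence for any tableau $p$ with entries at most
$a$, both $d\cdot p$ and $p\cdot d$ equal $d$ with $p$ placed to its right. So
an exchange moves $d$ past a neighbour without altering either step, and their
local energy is zero.

Let $A=\Orb_{P'}\times\{1,\dots,L\}$, and let $\phi(Q,j)$ be $Q$ with $d$
inserted as $j$th step. On these paths each $\sigma_k$ either moves $d$ by one
place or acts by an exchange in $Q$. This defines involutions of $A$ that
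generate a transitive group. By remark~\ref{rem_mean}, $H(P)$ is the mean of
$h\circ\phi$ over $A$.

The coefficient of $h_k(Q)$ in $h(Q)$ is $m=L-1-k$. In $h(\phi(Q,j))$ it is $m$
for the $k$ values $j\leq k$, it is $0$ for $j=k+1$, and it is $m+1$ for the
$m$ values $j\geq k+2$. Since $km+m(m+1)=Lm$, the mean of $h(\phi(Q,j))$ over
$j$ is $h(Q)$. Hence $H(P)=H(P')$.
\end{proof}

Let $P$ be a standard path with the entry $1$ in the step $p$. By
lemma~\ref{lem_bump} the shape of $[w_p\setminus1]$ is that of $p$ without its
top right box. Put $N+1$ in this box, replace $p$ by the result, and call the
new path $\partial P$. This is Sch\"utzenberger's promotion, without the
renumbering of the entries. As observed in~\cite{SW,Sh3}, promotion
corresponds to cyclage.

\begin{lemma}\label{lem_prom}
$w(\partial P)=\Z(w(P))$ for every standard path $P$.
\end{lemma}

\begin{proof}
Write $w(P)=x_i^{(a_i)}u$, so that $1$ lies in $p_i$. Let $P'$ be the path with
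entries $2,\dots,N+1$ and $w(P')=u_1x_i^{(1)}$. It agrees with $P$ outside step
$i$, and $N+1$ lies in $p'_i$. Consider the arrays of $p_i$ without $1$ and of
$p'_i$ without $N+1$. They have the same entries, and their words of labels
differ by operators $f_j$. By (C) and (RSK),
$w_{p_i}\setminus1\equiv w_{p'_i}\setminus(N+1)$. Thus $P'=\partial P$.
\end{proof}

Let $\chi_i(P)$ be $1$ if the entry $1$ lies in step $i$ of $P$, and $0$
otherwise. The next lemma is the key step. It replaces the commutation relation
in \cite[lemma 5.5]{SW} and the whole of \cite[appendix A]{SW}; compare also
\cite[theorem 16 and proposition 38]{Sh1}.

\begin{lemma}\label{lem_local}
For every standard path $P$ we have $\partial\sigma_iP=\sigma_i\partial P$ and
\begin{equation}\label{local}
h_i(P)-h_i(\partial P)=\chi_{i+1}(P)-\chi_i(\sigma_iP).
\end{equation}
\end{lemma}

\begin{proof}
Both claims are clear unless $1$ lies in step $i$ or $i+1$, so assume that it
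does and disregard the other steps. Put $\alpha=\mu_i$, $\beta=\mu_{i+1}$,
$t=p_i\cdot p_{i+1}$ and $s=[w_t\setminus1]$. Let $\nu$ be the shape of $s$, and
let $b$ be the box of $t$ outside $\nu$. By (K), the product of the two steps
of $\partial P$ is $s$ with $N+1$ added in some box $b^+$.

The data $t,s,\nu,b$ are the same for $P$ and $\sigma_iP$. The commutation
relation therefore says that $b^+$ is the same as well. The left side
of~\eqref{local} counts $+1$ if $b$ is high and $-1$ if $b^+$ is high.

\emph{Case 1: $\nu$ does not contain $\alpha\cup\beta$.} Both $\nu\cup b$ and
$\nu\cup b^+$ contain $\alpha\cup\beta$ by (B). Hence $b^+=b$, for $P$ and for
$\sigma_iP$. Also by (B), $\nu$ contains the shape of the step in which $1$
does not lie. So in both paths $1$ lies in the unique step whose shape is not
contained in $\nu$. Thus $\sigma_i$ moves $1$ to the other side, and both sides
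of~\eqref{local} vanish.

\emph{Case 2: $\nu$ contains $\alpha\cup\beta$.} By lemma~\ref{lem_rect}(i),
each of $b$ and $b^+$ is high or far, and not both. Since $N+1$ enters the step
that $1$ leaves, lemma~\ref{lem_bump} gives
\begin{align*}
\text{$1$ in the left step}&\ \Longrightarrow\
 \text{$b$ is far and $b^+$ is high},\\
\text{$1$ in the right step}&\ \Longrightarrow\
 \text{$b$ is high and $b^+$ is far}.
\end{align*}
As $b$ is common to $P$ and $\sigma_iP$, the same alternative holds for both.
The two sides of~\eqref{local} equal $-1$ in the first alternative and $+1$ in
the second. Finally, $\nu\cup b^+$ has the same non-high boxes as $\nu$ in the
first alternative, and the same high boxes in the second. By
lemma~\ref{lem_rect}(iii) it is the same shape for $P$ and $\sigma_iP$.
\end{proof}

\begin{lemma}\label{lem_cyc}
If $T$ is non-empty and $\hgt(T)>a_i$ for all $i$, then $H(\C(T))=H(T)-1$.
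\end{lemma}

\begin{proof}
Let $P$ be the standard path with $w(P)=w_T$. By lemma~\ref{lem_prom},
$H(\C(T))=H(\partial P)$. By lemma~\ref{lem_local} and remark~\ref{rem_mean},
this is the mean of $h\circ\partial$ over $\Orb_P$. Let $\pi_i$ be the mean of
$\chi_i$ over $\Orb_P$, so that $\pi_1+\dots+\pi_L=1$. Since $\sigma_i$ permutes
$\Orb_P$, the mean of $\chi_i\circ\sigma_i$ is also $\pi_i$.
Averaging~\eqref{local} gives
\begin{equation}\label{tele}
H(P)-H(\partial P)=\sum_{i=1}^{L-1}(L-i)(\pi_{i+1}-\pi_i)=1-L\pi_1 .
\end{equation}

It remains to show that $\pi_1=0$. Write $w_T=xu$ with $x$ a letter. Then $u$ is
the row word of a tableau whose shape is that of $T$ without the last box $b$ of
its top row. By (RSK), applied to the array of $P$ with and without the entry
$1$, the shapes of $v(P)$ and $v(P)\setminus1$ differ by this same box $b$. This
remains true for every $Q\in\Orb_P$, because $v(Q)\equiv v(P)$. Suppose that $1$
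lay in the first step of $Q$. Lemma~\ref{lem_bump}(ii), applied to that step and
the product of the others, would bound the row index of $b$ by one of the $a_i$.
But this row index is $\hgt(T)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_main}]
Put $T_0=\D([w(P)])$, and $T_{k+1}=\D(\C(T_k))$ as long as $T_k$ is non-empty.
Each non-empty $T_k$ satisfies the hypothesis of lemma~\ref{lem_cyc} for its own
blocks. Lemmas~\ref{lem_drop} and~\ref{lem_cyc} give $H(T_k)=H(P)-k$. Since
$H\geq0$, some $T_k$ is empty. For this $k$ we have $H(T_k)=0$, and so
$H(P)=k=\co([w(P)])$.
\end{proof}

\section{Reinsertion of the dropped letters}\label{sec_U}

Definitions 4.2 and 4.3 of~\cite{SW} use the operator $\Cb=\U\circ\C\circ\D$,
where $\U$ adds back, row by row, the tableaux $Y_i$ that $\D$ has just dropped.
Let $\cob(T)$ be the number of applications of $\Cb$ that lead to the minimal
tableau. Remark 4.2 of~\cite{SW} states that $\D\circ\Cb=\D\circ\C\circ\D$. If
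this holds for $T$ and its successive images, then
$\D\circ\Cb^{\,k}(T)=(\D\circ\C)^k\circ\D(T)$ and $\cob(T)=\co(T)$. However, a
cyclage can increase the height of a tableau, and the reinserted letters may
then no longer be dropped.

\begin{example}\label{ex_counter}
Let $d=[21]$ be a column and $P=2\otimes1\otimes2\otimes1\otimes d$. The orbit
consists of the five paths obtained by moving $d$. With $d$ in position
$1,\dots,5$ their energies are $4,1,5,4,6$, so $H(P)=4$.

Denote the alphabet by $1<2<3<4<y<z$, where $y=x_5^{(1)}$ and $z=x_5^{(2)}$, and
list the rows of a tableau from the top. Then $T=[w(P)]=24z/13y$ and
$\D(T)=24/13$. The cyclages
\[
24/13\to4/3/12\to3/124\to4/123\to1234
\]
give $\co(T)=4$, in agreement with the theorem. But $\Cb$ acts by
\[
24z/13y\to4/3z/12y\to z/3y/124\to3z/124y\to4z/123y\to z/1234y,
\]
so that $\cob(T)=5$. The second tableau in this chain has height three, and
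nothing can be dropped from it. The only other LR tableau of shape $(3,3)$ is
$34z/12y$, for which $\co=\cob=2$. Hence both theorem~\ref{thm_main} and
corollary~\ref{cor_charge} fail for this $\mu$ if $\cob$ is used.
\end{example}

Reinsertion does no harm when the dropped letters are the smallest ones.

\begin{proposition}\label{prop_sorted}
If $a_1\geq\dots\geq a_L$, then $\cob(T)=\co(T)=H(T)$ for every LR tableau $T$.
\end{proposition}

\begin{proof}
For $k\leq\co(T)$ let $S_k=(\C\circ\D)^k(T)$. The blocks missing from $S_k$ are
$1,\dots,r$ for some $r$ depending on $k$. Put $\hat S_k=Y_1+\dots+Y_r+S_k$,
which is minimal exactly when $S_k$ is. It suffices to show that
$\Cb(\hat S_k)=\hat S_{k+1}$ for $k<\co(T)$.

If $r=0$ or $\hgt(S_k)\leq a_r$, then $\D(\hat S_k)=\D(S_k)$ and the claim
follows. Otherwise $\D(S_k)=S_k$ and $\D(\hat S_k)=Y+S_k$, where $Y$ is the sum
of the $Y_i$ with $i\leq r$ and $a_i<\hgt(S_k)$. The top row of $Y+S_k$ contains
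no letter of $Y$. So on $S_k$ and on $Y+S_k$ the cyclage removes the same letter,
makes the same changes in its block, and row-inserts the same letter. No letter
of $Y$ is bumped, since these letters are smaller than all the others. Hence
$\C(Y+S_k)=Y+\C(S_k)$, which proves the claim.
\end{proof}

\begin{remark}
A content-preserving cyclage is thus available for every $\mu$. Fix a product
$\tau$ of the $\sigma_i$ that sorts the heights. It acts on the paths with
product $Y_\la$, and hence on LR tableaux, preserving shape and weight. By
proposition~\ref{prop_sorted}, the operator $\tau^{-1}\circ\Cb\circ\tau$ takes
$T$ in exactly $H(T)$ steps to the minimal tableau, which is the only one of
weight zero.
\end{remark}

\section{Discussion}\label{sec_dis}

The derivation of~\eqref{tele} applies to every standard path. The resulting
formula is the counterpart of \cite[proposition 23]{Sh1}, obtained here without
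any braid relation among the $\sigma_i$.

The same averaging gives the duality of \cite[theorem 7.1]{SW}, also proved
in~\cite{Sh2}, without reference to the cocharge. In particular
example~\ref{ex_counter} does not affect it. Put
$\mu^\star=(\mu_1^\top,\dots,\mu_L^\top)$.

\begin{proposition}
$K_{\la\mu}(q)=q^{\|\mu\|}K_{\la^\top\mu^\star}(1/q)$.
\end{proposition}

\begin{proof}
On words without repeated letters, the substitution $m\mapsto N+1-m$ respects
Knuth equivalence and transposes the shape~\cite{F}. Applied to each step, it
gives a bijection $P\mapsto P^\dagger$ from standard paths of type $\mu$ to those
of type $\mu^\star$. This map is compatible with products and so commutes with
the $\sigma_i$. Transposition interchanges high and far boxes, so
lemma~\ref{lem_rect}(i) gives
\[
h_i(P)+h_i(P^\dagger)=|\mu_i|+|\mu_{i+1}|-|\mu_i\cup\mu_{i+1}|
=|\mu_i\cap\mu_{i+1}|.
\]
By the argument of remark~\ref{rem_mean}, all rearrangements of $\mu$ occur
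equally often as types in $\Orb_P$. The right side therefore has mean
$\|\mu\|/\binom L2$, and $H(P)+H(P^\dagger)=\|\mu\|$. Now sum over the paths whose
product is a fixed standard tableau of shape $\la$. By~\eqref{rsk} and
lemma~\ref{lem_inv}, these paths compute $K_{\la\mu}$ and their images compute
$K_{\la^\top\mu^\star}$.
\end{proof}

\end{document}
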